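# Sudden Death and Endless Bright and Dark Periods in the Entanglement of Interacting Qubit Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two exchange-coupled qubits can pass through bright and dark periods of entanglement before it dies. We find exactly when such a death is possible in a connected network of any number of qubits, with arbitrary detunings, independent or collective spontaneous emission, and dephasing. It is possible if and only if the effective non-Hermitian Hamiltonian satisfies one algebraic balance condition. When the condition fails, no initial state suffers sudden death. When it holds and dephasing is absent, an open set of states alternates forever between full separability and genuine multipartite entanglement. When every qubit dephases independently, balance means equal and independent decay rates. We give the criterion explicitly for two qubits.

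PACS numbers: 03.65.Yz, 03.65.Ud, 42.50.Lc

---

The qubits of a quantum processor are coupled to one another, and they also lose energy and phase to their surroundings. Spontaneous emission alone can remove all the entanglement of two uncoupled qubits in a finite time, an effect called entanglement sudden death (ESD) [1]. A coupling can revive entanglement [2]. Das and Agarwal [3,4] solved this competition for two identical exchange-coupled qubits and a special family of initial states. They found bright and dark periods, described them as precursors of ESD, and suggested that they occur in a much larger class of systems. The general problem is delicate because the final state lies on the boundary of the separable set. Geometric arguments [5,6] then do not decide the outcome. In this communication we ask which interacting networks allow ESD, and which allow the bright and dark periods to go on forever.

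We report that a single condition, which we call *balance*, answers the first question for any number of qubits. Without dephasing it also answers the second. The condition is restrictive. For example, in the presence of dephasing, any difference between the lifetimes of two coupled qubits removes ESD for every initial state.

Criteria for general initial states are known for two *uncoupled* qubits [5,7,8], and there ESD is the generic behaviour [9]. Collective emission is known to produce late entanglement through subradiant states, both for two atoms [10] and for larger ensembles [11]. We use that idea of a slowest mode. We show that it extends to all unbalanced networks, including those with independent baths, dephasing, degenerate modes or exceptional points, and we prove that it is the only obstruction to ESD. Exceptional points have been linked to delayed ESD of oscillators [12] and to the entanglement of postselected qubits [13]. Our evolution involves no postselection. A recent preprint [14] concerns graph spectra and late-time concurrence in a lossy network. We have not compared its results with ours, and we claim no priority for the filtering technique or for the two-qubit asymptotics given at the end.

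Our model consists of $N\ge2$ qubits with levels $|e\rangle,|g\rangle$ and the Hamiltonian ($\hbar=1$)

$$
H=\sum_j\omega_jS_j^z+\sum_{i<j}\left[v_{ij}(S_i^+S_j^-+S_j^+S_i^-)+u_{ij}S_i^zS_j^z\right], \tag{1}
$$

with real coefficients. The density matrix obeys

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]-\tfrac12\{E,\rho\}+\mathcal J\rho+\mathcal D\rho, \tag{2}
$$

$$
E=\sum_{i,j}\gamma_{ij}S_i^+S_j^-,\qquad
\mathcal J\rho=\sum_{i,j}\gamma_{ij}S_j^-\rho S_i^+,\qquad
\mathcal D\rho=\sum_\alpha\left(Z_\alpha\rho Z_\alpha-\tfrac12\{Z_\alpha^2,\rho\}\right).
$$

The decay matrix $(\gamma_{ij})$ is real, symmetric and positive definite. For independent baths $\gamma_{ij}=\gamma_j\delta_{ij}$. The $Z_\alpha$ are any real matrices that are diagonal in the product basis, and there may be none. Independent dephasing corresponds to $Z_j=\sqrt{2\Gamma_j}\,S_j^z$. We join qubits $i$ and $j$ by an edge if $v_{ij}$ or $\gamma_{ij}$ is nonzero, and we assume throughout that this graph is connected.

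We write $n=\sum_jS_j^+S_j^-$ and call its eigenspace $n=k$ sector $k$. The diagonal block of an operator $X$ in that sector is $X_k$. Product basis states are labelled by strings $x,y\in\{0,1\}^N$. The initial population of $|e\cdots e\rangle$ is denoted by $p$. All full-rank states and almost all pure states have $p>0$.

We call a state *dark* if each qubit is separable from the rest, and *bright* otherwise. For two qubits these words mean zero and nonzero concurrence. ESD occurs when a bright state becomes dark for all sufficiently late times. A *fully separable* state is a mixture of $N$-fold product states, and is dark. A state is *genuinely multipartite entangled* (GME) if it is not a mixture of states that each factorize across some cut. We apply these terms to unnormalized states as well.

Three standard facts will be used. A dark state has a positive partial transpose on every qubit [15]. A neighbourhood of the identity is fully separable [16]. The GME states form an open set that contains every pure state entangled across all cuts.

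We now remove the mean decay. Put $\bar\gamma=N^{-1}\sum_j\gamma_{jj}$ and

$$
R(t)=e^{\bar\gamma tn/2}\rho(t)\,e^{\bar\gamma tn/2}. \tag{3}
$$

This is an invertible local filter [17], so $R$ and $\rho$ share all the properties just defined. Equation (2) becomes

$$
\dot R=\mathcal L_0R+e^{-\bar\gamma t}\mathcal JR,\qquad
\mathcal L_0X=-iKX+iXK^\dagger+\mathcal DX, \tag{4}
$$

$$
K=H-\tfrac i2(E-\bar\gamma n). \tag{5}
$$

The maps $e^{t\mathcal L_0}$ are positive and preserve each block, while $\mathcal J$ lowers the sector by one, as is usual for master equations without gain [18]. In integral form,

$$
R(t)=e^{(t-t_0)\mathcal L_0}R(t_0)+\int_{t_0}^te^{-\bar\gamma s}e^{(t-s)\mathcal L_0}\mathcal JR(s)\,ds\;\ge\;e^{(t-t_0)\mathcal L_0}R(t_0). \tag{6}
$$

The matrix $K$ is symmetric, $K^T=K$, and $K-K^\dagger$ is traceless in every sector. Its nonzero off-diagonal elements connect all basis states of a sector, because the transpositions along the edges of a connected graph generate all permutations.

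We call the network **balanced** if there is a positive definite matrix $G$ such that

$$
KG=GK^\dagger,\qquad [Z_\alpha,G]=0\quad\text{for all }\alpha. \tag{7}
$$

Without dephasing, (7) says that $G^{-1/2}KG^{1/2}$ is Hermitian. Balance then means that $K$ is diagonalizable with a real spectrum, or quasi-Hermitian [19]. A network with $\gamma_{ij}=\gamma\delta_{ij}$ is always balanced, with $G=\mathbb 1$.

We need four properties of the evolution.

*(a) If $p>0$, then $\rho(t)$ is positive definite for every $t>0$.* Write $\mathcal L\rho=F\rho+\rho F^\dagger+\sum_\nu L_\nu\rho L_\nu^\dagger$ with $[F,n]=0$. The span of the $L_\nu$ contains every $S_j^-$. Suppose $\rho(t)\phi=0$. In the expansion of $\rho(t)$ in the number of jumps, each integrand is positive and continuous, so its expectation in $\phi$ vanishes. Let all jump times tend to $t$. Then $\phi$ is orthogonal to $\prod_{j\in I}S_j^-\psi$ for every set $I$ of qubits and every $\psi$ in the range of $e^{Ft}\rho(0)e^{F^\dagger t}$. Since $p>0$, we can choose $\psi$ with a nonzero amplitude on $|e\cdots e\rangle$. These $2^N$ vectors are then triangular with respect to the product basis and span the whole space. Hence $\phi=0$.

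*(b) If $R(t)$ is bounded for one initial state with $p>0$, the network is balanced.* Let $X$ be positive definite, on the whole space or on one sector, with eigenvalues $\xi_r$ and eigenvectors $|r\rangle$. Since $K-K^\dagger$ is traceless,

$$
\mathrm{Tr}(X^{-1}\mathcal L_0X)=\sum_\alpha\sum_{r<s}|\langle r|Z_\alpha|s\rangle|^2\,\frac{(\xi_r-\xi_s)^2}{\xi_r\xi_s}\ge0. \tag{8}
$$

Equality holds exactly when $X$ commutes with all $Z_\alpha$. By (4) and (8), $\ln\det R(t)$ does not decrease. A bounded $R$ therefore satisfies $R(t)\ge c\mathbb 1$ for $t\ge1$, with $c>0$. Any limit point $G$ of its long-time averages is positive definite, and averaging (4) gives $\mathcal L_0G=0$. Now (8) gives $[Z_\alpha,G]=0$, and (7) follows.

*(c) Suppose $\|e^{t\mathcal L_0}\|\le M$ for all $t\ge0$.* This holds in a balanced network, because the positive maps $e^{t\mathcal L_0}$ fix $G$. For $\epsilon>0$ define $W$ by a second local filter, $R=\epsilon^{n/2}W\epsilon^{n/2}$. Then $W$ obeys (4) with $\mathcal J$ replaced by $\epsilon\mathcal J$. Iterating the integral equation gives

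$$
\|W(t)-e^{t\mathcal L_0}W(0)\|\le M\left(e^{\epsilon M\|\mathcal J\|/\bar\gamma}-1\right)\|W(0)\|\qquad\text{for all }t\ge0. \tag{9}
$$

Taking $\epsilon=1$ shows that the linear map $R(0)\mapsto R(t)$ is bounded uniformly in time.

*(d) Suppose $e^{t(\mathcal L_0-\mu)}$ converges to a nonzero map $\Pi$ for some real $\mu$, and $p>0$.* The estimate in (c), applied to $\mathcal L_0-\mu$, shows that $e^{-\mu t}R(t)$ is bounded. Dominated convergence in (6), together with (a), then gives

$$
e^{-\mu t}R(t)\to R_\infty\in\mathrm{range}\,\Pi,\qquad R_\infty\ge c\,\Pi(\mathbb 1),\quad c>0. \tag{10}
$$

Here $\Pi(\mathbb 1)\ne0$, since $\Pi$ is a nonzero positive map.

**Absence of Sudden Death in Unbalanced Networks:**

Let the network be unbalanced and let $p>0$. Suppose that there are times $t_l\to\infty$ at which all single-qubit partial transposes of $\rho$ are positive. We derive a contradiction in four steps.

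*First we isolate the leading term.* The elements of $R(t)$ are finite sums of powers of $t$ multiplied by exponentials. Hence

$$
R(t)=t^me^{\mu t}[X(t)+o(1)],\qquad X(t)=\sum_\Omega e^{i\Omega t}X^{(\Omega)}\not\equiv0, \tag{11}
$$

with $\mu$ real and finitely many real frequencies $\Omega$. By (b), $t^me^{\mu t}\to\infty$. Comparing coefficients in (4) gives $\dot X=\mathcal MX$, where $\mathcal M=\mathcal L_0-\mu$.

A trigonometric polynomial returns arbitrarily close to each of its values at arbitrarily late times. Thus $X(t)\ge0$, and some diagonal block of $X$ is not identically zero. Let $k$ be the *largest* sector with $X_k\not\equiv0$. Since $R_0\le1$ and $R_N=p$, we have $0<k<N$.

Pass to a subsequence on which all the phases $e^{i\Omega t_l}$ converge, and put $Y(s)=\lim_lX_k(t_l+s)$. This is a nonzero, positive semidefinite trigonometric polynomial with $\dot Y=\mathcal MY$. In particular $Y(0)\ne0$.

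*Second, $Y(0)$ is diagonal.* Take $x\ne y$ in sector $k$, and a qubit $j$ that is excited in $y$ but not in $x$. Transposing this qubit moves $R_{xy}$ to a position between sectors $k+1$ and $k-1$. Positivity of the corresponding $2\times2$ minor gives

$$
|R_{xy}(t_l)|^2\le\mathrm{Tr}R_{k+1}(t_l)\;\mathrm{Tr}R_{k-1}(t_l). \tag{12}
$$

Divide by $(t_l^me^{\mu t_l})^2$. The right side tends to zero because $X_{k+1}\equiv0$. Therefore $Y_{xy}(0)=0$.

*Third, $Y(0)$ is positive definite.* By (a) there is a constant $\kappa$ with $\mathcal L\rho(1)\le\kappa\rho(1)$. Applying the positive map $e^{(t-1)\mathcal L}$ gives $\dot\rho(t)\le\kappa\rho(t)$ for all $t\ge1$. With $\kappa'=\kappa+k\bar\gamma$ it follows that $\mathcal L_0R_k\le\dot R_k\le\kappa'R_k$. Take the limit along $t_l$, noting that $\mathcal D$ annihilates diagonal matrices. We obtain

$$
\kappa'Y(0)+iKY(0)-iY(0)K^\dagger\ge0. \tag{13}
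$$

If $Y_{yy}(0)=0$, the $yy$ element of (13) vanishes, and so must its whole row. This means $K_{yx}Y_{xx}(0)=0$ for all $x$. By connectedness the zero spreads through the sector, contradicting $Y(0)\neq0$.

*Fourth, sector $k$ cannot grow.* Let $\bar Y$ be the mean value of $Y(s)$, so that $\mathcal M\bar Y=0$. For every nonzero $\phi$ in the sector, $\langle\phi|Y(s)|\phi\rangle$ is a nonnegative trigonometric polynomial that is positive at $s=0$. Its mean is positive, so $\bar Y$ is positive definite.

Put $V=Y\bar Y^{-1}$. We use the following weighted form of Lindblad's dissipation identity [20]:

$$
(\mathcal MY)V^\dagger+V(\mathcal MY)-\mathcal M(Y\bar Y^{-1}Y)-V(\mathcal M\bar Y)V^\dagger
=-\sum_\alpha[Z_\alpha,V]\,\bar Y\,[Z_\alpha,V]^\dagger. \tag{14}
$$

To check it, write $\mathcal MX=F'X+XF'^\dagger+\sum_\alpha Z_\alpha XZ_\alpha$. The terms containing $F'$ cancel. The others give the right side on substituting $Y=V\bar Y=\bar YV^\dagger$.

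Because $K$ and the $Z_\alpha$ are symmetric, $\mathrm{Tr}(\bar Y^T\mathcal MX)=\mathrm{Tr}(X^T\mathcal M\bar Y)=0$ for every $X$. Multiplying (14) by $\bar Y^T$ and taking the trace gives

$$
\frac d{ds}\mathrm{Tr}\left(\bar Y^TY\bar Y^{-1}Y\right)=-\sum_\alpha\mathrm{Tr}\left(\bar Y^T[Z_\alpha,V]\,\bar Y\,[Z_\alpha,V]^\dagger\right)\le0. \tag{15}
$$

A monotone trigonometric polynomial is constant. Since $\bar Y$ and $\bar Y^T$ are positive definite, $[Z_\alpha,V(s)]=0$. But $Y(0)$ is diagonal and invertible, so $[Z_\alpha,\bar Y]=0$. Equation (8), with $\mathcal L_0\bar Y=\mu\bar Y$, now forces $\mu=0$, and consequently $m\ge1$.

The maps $e^{t\mathcal L_0}$ thus fix $\bar Y$ and are bounded on sector $k$. As $R(s)=O(s^m)$, equation (6) shows that $R_k(t)$ is bounded. This contradicts $R_k(t_l)=t_l^m[Y(0)+o(1)]$, and the case $p>0$ is settled.

Now let $p=0$, and exclude the ground state. The highest occupied sector $k$ satisfies $0<k<N$ and evolves under $\mathcal L_0$ alone. By (12), positive partial transposes require $R_k(t)$ to be diagonal. By analyticity this happens either at isolated instants or at all times.

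In the second case the off-diagonal part of (4) reads $K_{xy}R_{yy}=K_{xy}^*R_{xx}$. Taking moduli shows that $R_k(t)$ is a nonzero multiple of $\mathbb 1_k$. Then $\mathcal L_0\mathbb 1_k=-(E-\bar\gamma n)_k$ must also be such a multiple. For $0<k<N$ this forces $\gamma_{ij}=\bar\gamma\delta_{ij}$, and the network would be balanced. We have obtained our first main result.

**Result 1.** *In an unbalanced network no initial state undergoes ESD. If $p>0$, then at every sufficiently late time the partial transpose on some qubit has a negative eigenvalue. If $p=0$ and the initial state is not the ground state, the same is true at all times apart from isolated instants.*

In particular, no state other than the ground state becomes fully separable for good.

**Sudden Death and Endless Periods in Balanced Networks:**

We next prove the converse. Each diagonal block $G_k$ of the matrix in (7) is positive definite and satisfies $\mathcal L_0G_k=0$. For $\Lambda\ge1$ define the weights

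$$
w_k=\Lambda^{(N-k)(N-k-1)},\qquad w_{k-1}w_{k+1}=\Lambda^2w_k^2,
$$

and take the unnormalized initial state

$$
R(0)=\sum_{k\ne N-1}w_kG_k. \tag{16}
$$

The solution is block diagonal. There are constants $c,c'>0$, independent of $\Lambda$, such that

$$
c\,w_k\mathbb 1_k\le R_k(t)\le c'w_k\mathbb 1_k\qquad(t\ge1). \tag{17}
$$

The upper bound follows from (c), since sector $k$ is fed only by higher sectors, whose weights are no larger. For $k\ne N-1$ the lower bound follows from (6) with $t_0=0$. For $k=N-1$ use $t_0=1$: the block $R_{N-1}(1)$ is independent of $\Lambda$ and, by (a), exceeds a positive multiple of $G_{N-1}$.

Fix a qubit $j$. A vector in sector $k$ can be written as $|e\rangle_j|\alpha\rangle+|g\rangle_j|\beta\rangle$. For $\lambda>0$, average over $\theta$ the projector onto the product vector

$$
(|g\rangle+\lambda e^{i\theta}|e\rangle)_j\otimes(|\beta\rangle+\lambda^{-1}e^{-i\theta}|\alpha\rangle).
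$$

This standard phase average shows that, for any $T\ge0$ in sector $k$, the operator

$$
T+\lambda^2S_j^+TS_j^-+\lambda^{-2}S_j^-TS_j^+ \tag{18}
$$

is separable between qubit $j$ and the rest.

For each $0<k<N$ choose $T=R_k(t)-cw_k\mathbb 1_k$ and $\lambda^2=w_{k+1}/(\Lambda w_k)$. The last two terms of (18) lie in sectors $k\pm1$, commute with $S_j^z$, and have norms at most $c'w_{k\pm1}/\Lambda$. Subtract all these operators (18) from $R(t)-\frac c2\mathbb 1$. The remainder commutes with $S_j^z$, and in sector $k$ it is at least $(c/2-2c'/\Lambda)w_k\mathbb 1_k$. For $\Lambda\ge4c'/c$ it is positive, and hence also separable across this cut.

Thus $R(t)-\frac c2\mathbb 1$ is dark for all $t\ge1$. By (c) and the separable neighbourhood of the identity, every initial state close enough to (16) is dark for all $t\ge1$.

Some of these states are initially bright. Add a small multiple of $|e\cdots e\rangle\langle g\cdots g|+\mathrm{h.c.}$ to (16). Any single-qubit transposition moves this coherence into a row of the empty sector $N-1$, which produces a negative eigenvalue. Nearby states keep a negative eigenvalue. Combining this with Result 1 gives the criterion.

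**Result 2.** *ESD occurs for some initial state if and only if the network is balanced. In that case it occurs on a nonempty open set of initial states.*

When $\gamma_{ij}=\gamma\delta_{ij}$ the death can be complete. Starting from $|e\cdots e\rangle$, equation (4) gives $R(t)=\sum_k(1-e^{-\gamma t})^{N-k}\mathbb 1_k\to\mathbb 1$. By (c), all nearby states become fully separable.

We now turn to the bright and dark periods. Let the network be balanced and free of dephasing, so that $e^{t\mathcal L_0}X=U(t)XU(t)^\dagger$ with $U(t)=e^{-iKt}$.

There are a product vector $\phi$ and a time $t_*>0$ such that $U(t_*)\phi$ is entangled across every cut. To see this, fix a cut and an edge $ij$ crossing it, and excite only qubit $j$. After a short time the single excitation has nonzero amplitudes on both $i$ and $j$, so the state is entangled across this cut. Factorization across the cut is therefore a nontrivial analytic condition on $t$ and the $N$ factors of $\phi$. It holds only on a set of measure zero, and there are finitely many cuts.

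Put $X=|\phi\rangle\langle\phi|+\eta\mathbb 1$. For small $\eta>0$, a neighbourhood of $X$ is fully separable and a neighbourhood of $X_*=U(t_*)XU(t_*)^\dagger$ is GME. Choose $r>0$ so that these neighbourhoods contain balls of radius $2r$.

Since $K$ is diagonalizable with a real spectrum, $U(t)$ is almost periodic. It returns to any given neighbourhood of $\mathbb 1$ at a sequence of times $\tau_l\to\infty$ with bounded gaps. We can therefore choose these times and a length $\ell>0$ so that $U(t)XU(t)^\dagger$ is within $r$ of $X$ on every interval $[\tau_l,\tau_l+\ell]$, and within $r$ of $X_*$ on the same intervals shifted by $t_*$.

By (9), for a small fixed $\epsilon$ and all $W(0)$ near $X$, the exact solution $W(t)$ stays within $r$ of $U(t)XU(t)^\dagger$ for all times. The corresponding states $\rho(0)\propto\epsilon^{n/2}W(0)\epsilon^{n/2}$ form an open set. Result 1 excludes such behaviour in an unbalanced network, so we arrive at the following.

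**Result 3.** *Without dephasing, bright and dark periods can alternate at arbitrarily late times if and only if $K$ is diagonalizable with a real spectrum. In that case a nonempty open set of initial states alternates forever between full separability and genuine $N$-partite entanglement. Periods of both kinds, of at least a fixed length, recur with bounded gaps.*

For equal independent decay rates this holds on every connected graph, however weak the couplings are. This proves the extension suggested in [3] for these networks.

**Independent Dephasing of All the Qubits:**

Let $Z_j=\sqrt{2\Gamma_j}\,S_j^z$ with every $\Gamma_j>0$. Then $G$ in (7) is diagonal, and $K_{xy}G_{yy}=K_{xy}^*G_{xx}$ for all $x,y$. Comparing moduli and then phases shows that $K$ is real. Balance is therefore equivalent to $\gamma_{ij}=\gamma\delta_{ij}$.

In that case $K=H$. Along $\dot X=\mathcal L_0X$ the Hilbert–Schmidt norm obeys

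$$
\frac d{dt}\|X\|_2^2=-\sum_j\|[Z_j,X]\|_2^2. \tag{19}
$$

The semigroup is bounded, and any eigenmatrix with an eigenvalue on the imaginary axis is diagonal. For diagonal $X$ the commutator $[H,X]$ has zero diagonal. The eigenvalue is therefore zero and $[H,X]=0$, so $X$ is constant in each sector.

It follows that $e^{t\mathcal L_0}$ converges to a projection onto the span of the $\mathbb 1_k$. By (10), for $p>0$ the state $R(t)$ tends to a positive definite diagonal matrix. Such a matrix has a fully separable neighbourhood. With Result 1 this gives a sharp alternative.

**Result 4.** *Let every qubit dephase independently. If $\gamma_{ij}=\gamma\delta_{ij}$, every initial state with $p>0$ is fully separable at all late times. For any other decay matrix, every such state is entangled at all late times.*

**Genuine Multipartite Entanglement in Generic Networks:**

For typical parameters the late entanglement involves all the qubits. Consider independent baths, at first without dephasing. Fix the graph and the $u_{ij}$, and regard the $\omega_j$, the $\gamma_j$ and the edge couplings $v_{ij}$ as free parameters. Two properties hold outside a set of measure zero.

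First, the eigenvalues of $K$ in sectors $1,\dots,N-1$ have distinct imaginary parts. Twice each imaginary part is an eigenvalue of $\mathcal L_0$. It is therefore enough that $\mathcal L_0$, acting on operators on the sum of these sectors, has a nonzero discriminant. This discriminant is a polynomial in the parameters. At $v_{ij}=0$ the eigenvalue belonging to $|x\rangle\langle y|$ is, up to a constant,

$$
-i\sum_j(x_j-y_j)\omega_j-\tfrac12\sum_j(x_j+y_j)(\gamma_j-\bar\gamma).
$$

If $(x',y')$ gives the same function, then $x-y=x'-y'$ and all components of $x-x'$ are equal. As sectors $0$ and $N$ are excluded, $(x',y')=(x,y)$. The discriminant is thus not identically zero.

Second, no eigenvector of a block $K_k$ has a vanishing component. If its $y$ component vanished, $K_k$ would share an eigenvalue with the matrix obtained by deleting row and column $y$. The resultant of their characteristic polynomials would then vanish. This resultant is again a polynomial in the parameters, so we need only one point where it is nonzero.

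Take equal $\gamma_j$, edge couplings $v_{ij}=-\varepsilon$, and distinct diagonal energies $h_x$. The eigenvector close to $|x\rangle$ has $y$ component $\varepsilon^df_{xy}+O(\varepsilon^{d+1})$. Here $d$ is the least number of hops from $x$ to $y$, and

$$
f_{xy}=\sum_{\text{shortest paths}}\ \prod_{z\ne x\text{ on the path}}\frac1{h_z-h_x}.
$$

This rational function of the $\omega_j$ is positive when they make $x$ the lowest level of its sector. Hence, for generic $\omega_j$ and small $\varepsilon>0$, all components are nonzero. At a simple eigenvalue of a Hermitian matrix, the characteristic polynomial of the deleted matrix is a nonzero multiple of the squared modulus of the $y$ component. The resultant is therefore nonzero at this point.

The imaginary parts of the eigenvalues of $K$ sum to zero in each sector. By the first property the largest one is positive and belongs to a single eigenvector $\psi$, in a sector $0<k<N$. Then $\mathcal L_0$ has a simple eigenvalue of strictly largest real part, and (10) gives $R/\mathrm{Tr}R\to|\psi\rangle\langle\psi|$.

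A vector of definite $n$ that factorizes across a cut has a definite excitation number on each side. The second property rules this out, so $\psi$ is GME. A simple dominant eigenvalue and its eigenmatrix vary continuously when weak dephasing is added. Since the GME states form an open set, we obtain the following.

**Result 5.** *On any connected graph with independent baths, and for almost all frequencies, couplings and decay rates, every initial state with $p>0$ is genuinely $N$-partite entangled at all late times. This holds without dephasing and, for each such network, with sufficiently weak dephasing.*

**Explicit Results for Two Qubits:**

Take two qubits $A$ and $B$ with independent baths and coupling $v\ne0$. We use the basis $|1\rangle=|ee\rangle$, $|2\rangle=|eg\rangle$, $|3\rangle=|ge\rangle$, $|4\rangle=|gg\rangle$, and put

$$
\Delta=\omega_A-\omega_B,\qquad\delta=\tfrac12(\gamma_A-\gamma_B),\qquad\Gamma=\Gamma_A+\Gamma_B.
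$$

Up to a real constant, the eigenvalues of $K$ in sector 1 are $\pm\frac12\sqrt{(\Delta-i\delta)^2+4v^2}$. Where the root vanishes, $K$ is not diagonalizable; this is the exceptional point. If $\Gamma>0$, the block $G_1$ must be diagonal, which forces $\delta=0$. Thus *ESD is possible exactly when*

$$
\gamma_A=\gamma_B,\qquad\text{or}\qquad\Delta=\Gamma=0\ \text{ and }\ |\gamma_A-\gamma_B|<4|v|. \tag{20}
$$

Suppose that (20) fails. The exceptional point is covered by Result 1, and away from it we can also find the late concurrence. In sector 1 put $P=X_{22}+X_{33}$ and $Q=X_{22}-X_{33}$. The equation $\dot X=\mathcal L_0X$ reads

$$
\dot P=-\delta Q,\qquad\dot Q=-\delta P-4v\,\mathrm{Im}X_{23},\qquad\dot X_{23}=-(\Gamma+i\Delta)X_{23}+ivQ. \tag{21}
$$

This system has a simple dominant eigenvalue $\mu>0$. For $\Gamma=0$ this follows from the eigenvalues of $K$. For $\Gamma>0$ we have $\frac d{dt}\det X=2\Gamma|X_{23}|^2$, and by (21) a nonzero singular $X\ge0$ cannot keep $X_{23}=0$. Every such $X$ thus becomes positive definite at once. The Perron–Frobenius theorem [21] then gives a simple dominant eigenvalue with a positive definite eigenmatrix. By (8) this eigenvalue is positive, since the pair is unbalanced. By positivity the other blocks of $e^{t\mathcal L_0}$ grow at most as $e^{\mu t/2}$, so (10) applies.

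Substituting $X\propto e^{\mu t}$ in (21) gives

$$
\delta^2=\mu^2+\frac{4v^2\mu(\mu+\Gamma)}{(\mu+\Gamma)^2+\Delta^2}. \tag{22}
$$

The right side increases with $\mu>0$, so the positive root is unique. The eigenmatrix has concurrence $2|X_{23}|$, and the filter (3) multiplies the unnormalized concurrence by $e^{\bar\gamma t}$ [17,22]. For every initial state with $p>0$ we therefore have

$$
C(t)=[c_0+o(1)]\,\frac{2|v|\mu}{|\delta|\sqrt{(\mu+\Gamma)^2+\Delta^2}}\;e^{-(\bar\gamma-\mu)t}, \tag{23}
$$

where only $c_0=\lim e^{-\mu t}\mathrm{Tr}R(t)>0$ depends on the state.

The spontaneous emission model solved in [3] is the balanced case $\delta=\Delta=\Gamma=u_{AB}=0$, with $\bar\gamma=\gamma$. Here we can treat all sixteen initial matrix elements. Work in the frame rotating at the qubit frequency, and let $|\pm\rangle=(|2\rangle\pm|3\rangle)/\sqrt2$, with energies $\pm v$. The jump term acts as

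$$
\mathcal J|1\rangle\langle1|=\gamma\mathbb 1_1,\qquad
\mathcal J|1\rangle\langle\pm|=\pm\gamma|\pm\rangle\langle4|,\qquad
\mathcal J|\pm\rangle\langle\pm|=\gamma|4\rangle\langle4|.
$$

Integrating (4) gives $R(t)=U(t)\Sigma U(t)^\dagger+O(e^{-\gamma t})$. The Hermitian matrix $\Sigma$ agrees with $\rho(0)$ except for

$$
\Sigma_{44}=1,\qquad\Sigma_{\pm\pm}=\rho_{\pm\pm}(0)+\rho_{11}(0),\qquad
\Sigma_{\pm4}=\rho_{\pm4}(0)\pm\frac{\gamma\,\rho_{1\pm}(0)}{\gamma\mp2iv}. \tag{24}
$$

Two qubits are entangled exactly when the determinant of the partial transpose is negative [23]. Consider therefore the periodic function $D(t)=\det[(U\Sigma U^\dagger)^{T_B}]$. If it is always positive, the qubits end up separable. If it is always negative, they end up entangled. If it changes sign, the bright and dark periods never stop. The remaining cases, where $D$ vanishes without changing sign, depend on the correction term.

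For the family of [3], with parameters $a>0$ and $\chi$, the sign of $D$ is that of $3a-1+\sin^2\chi\sin^2(2vt)$, in agreement with the concurrence found there. By (20), the death found there for $a=0.4$ ceases to be final once the two qubits differ, however slightly, in both frequency and lifetime.

These results bear on quantum dots and superconducting circuits, where lifetimes are rarely equal. A small mismatch gives only a late and weak revival, since $\mu\simeq\delta^2(\Gamma^2+\Delta^2)/(4v^2\Gamma)$ as $\delta\to0$ at fixed $\Gamma>0$. An engineered loss gives a much larger effect. For $\gamma_A=11\gamma_B$, $v=2\gamma_B$ and $\Delta=\Gamma=0$, equation (22) gives $\mu=3\gamma_B$, so the concurrence decays at half the mean rate. All our statements concern baths at zero temperature, and the surviving entanglement tends to zero in magnitude. Thermal excitation can cut it off [24]. By continuity, any given finite number of the periods in Result 3 survives at a low enough temperature.

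In summary, sudden death is possible in a connected network of decaying qubits exactly when the balance condition (7) holds. Without dephasing, the same condition decides whether bright and dark periods can continue forever, and they can then range from full separability to genuine $N$-partite entanglement. In an unbalanced network the dark periods come to an end and the entanglement remains. Two questions are left open. One is which balanced networks with $N\ge3$ and $\gamma_{ij}\ne\gamma\delta_{ij}$ allow permanent full separability, rather than separability of each qubit from the rest. The other is which balanced networks support endless periods when the dephasing is collective or acts on only some of the qubits.
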